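\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\crn}{\operatorname{cr}}
\newcommand{\tcrn}{\operatorname{tcr}}
\newcommand{\eps}{\varepsilon}

\title{Infinite families of crossing-critical graphs with prescribed\\ average degree and polylogarithmic crossing number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bokal proved that, for every rational $r\in(3,6)$ and every $k$ above some threshold, there are infinitely many simple $3$-connected crossing-critical graphs with average degree $r$ and crossing number $k$. His threshold is quadratic in $1/(r-3)$ and in $1/(6-r)$. A construction of Hlin\v{e}n\'y gives linear dependence near six.

We show that the least threshold is polylogarithmic at both ends. As $r\to6$, it is $\Theta(\log\frac1{6-r})$, and we determine it within a factor of $4+o(1)$. As $r\to3$, it is $O(\log^8\frac1{r-3})$ and at least $(\log\frac1{r-3})^{1-o(1)}$. The upper bounds come from two new constructions, and the lower bounds from redrawing arguments in the dual of an optimal drawing.
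\end{abstract}

\section{Introduction}

A graph is \emph{$k$-crossing-critical} if its crossing number is at least $k$ and drops below $k$ when any edge is deleted. We call $G$ \emph{crossing-critical} if this holds with $k=\crn(G)$. An \emph{$(r,k)$-family} is an infinite family of simple $3$-connected crossing-critical graphs with average degree $r$ and crossing number $k$. Auxiliary graphs may have multiple edges, vertices of degree two are suppressed, and logarithms are binary.

Salazar \cite{S} constructed infinite families of simple $k$-crossing-critical graphs for every rational average degree $r\in[4,6)$, with $k$ depending on $r$. Pinontoan and Richter \cite{PR} introduced tiles and extended the range to $r>3\frac12$. Bokal \cite{B} covered the whole interval $(3,6)$: he showed that an $(r,k)$-family exists whenever
$$k\ge 240+\tfrac{512}{(6-r)^2}+\tfrac{224}{6-r}+\tfrac{25}{16(r-3)^2}+\tfrac{40}{r-3}.$$
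Hlin\v{e}n\'y \cite{H} found almost planar $k$-crossing-critical graphs whose average degrees fill the rationals in $[3\frac15,6-\frac8{k+1})$. Bokal, Bra\v{c}i\v{c}, Der\v{n}\'ar, and Hlin\v{e}n\'y \cite{BBDH} combined a prescribed average degree with prescribed vertex degrees.

The interval cannot be enlarged. Average degree three is excluded by well-quasi-ordering. Hern\'andez-V\'elez, Salazar, and Thomas \cite{HST} excluded average degree six by an argument that uses Ramsey's theorem. What remains is the quantitative problem.

\begin{question}\label{q:main}
For a rational $r\in(3,6)$, let $\kappa(r)$ be the least integer such that an $(r,k)$-family exists for every $k\ge\kappa(r)$. How fast does $\kappa(r)$ grow as $r$ approaches three or six?
\end{question}

The best earlier constructions known to us need a crossing number of order $(r-3)^{-2}$ near three \cite{B} and of order $(6-r)^{-1}$ near six \cite{H}. We prove that
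\begin{align*}
(1-o(1))\log\tfrac1{6-r}&\le\kappa(r)\le4\log\tfrac1{6-r}+23 &&(r\to6),\\
\Omega\Bigl(\log\tfrac1{r-3}\Big/\log\log\tfrac1{r-3}\Bigr)&\le\kappa(r)\le O\bigl(\log^8\tfrac1{r-3}\bigr)&&(r\to3).
\end{align*}
This answers Question~\ref{q:main} up to a constant factor near six. Near three it shows that the growth is polylogarithmic, but it does not determine the exponent.

Section~\ref{s:tiles} collects the tools. Section~\ref{s:dense} constructs graphs with average degree exponentially close to six. Section~\ref{s:gadget} presents a gadget in which exponentially many edges matter although every drawing of interest has only polynomially many crossings. Section~\ref{s:sparse} turns it into graphs with average degree close to three. The constructions are combined in Section~\ref{s:main}. The lower bounds and the remaining questions are in Section~\ref{s:structure}.

\section{Tiles and zip products}\label{s:tiles}

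We use the tiles of \cite{PR} in the form given in \cite{B}. A \emph{tile} is a graph with two disjoint sequences of vertices, its left and right \emph{walls}. A \emph{tile drawing} lies in a square and has the walls, in their order, on the left and right sides. The least number of crossings in a tile drawing is denoted by $\tcrn$, and the tile is \emph{planar} if this number is zero. Tiles are \emph{joined} by identifying the right wall of one with the left wall of the next. A tile is \emph{twisted} by reversing one wall and \emph{inverted} by reversing both. The \emph{M\"obius closure} of a sequence of tiles is obtained by joining them, twisting the result, and identifying its two walls. By inverting some of the tiles, the twist can be moved to any place.

A tile is \emph{perfect} if its walls have equal size, deleting either wall leaves it connected, every wall vertex is joined to the opposite wall by a path that internally avoids its own wall, and for any two positions the corresponding vertices of the two walls are joined by two disjoint paths.

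\begin{theorem}[\cite{B}]\label{t:tiles}
Let $G$ be the M\"obius closure of at least $4k$ perfect planar tiles. Suppose that removing any one tile from the closure leaves a (twisted) tile with $\tcrn\ge k$. Then $\crn(G)\ge k$.
\end{theorem}

A \emph{lined tile} is a plane tile that is the union of edge-disjoint, non-crossing paths from left to right. These \emph{lines} are numbered from top to bottom. Every vertex, except possibly the ends of lines, is a \emph{meeting} of two or more consecutive lines. A meeting of just the lines $i$ and $i+1$ is a \emph{touch} and is written $(i)$. Other meetings are \emph{hubs}. The region between the lines $i$ and $i+1$ is \emph{corridor $i$}. We specify a lined tile by listing its meetings from left to right.

Two vertex-disjoint lines must cross in every tile drawing of the twisted tile, and different pairs of lines give different crossings. A closure of lined tiles is simple exactly when any two consecutive meetings of two neighbouring lines are separated by a vertex lying on only one of them.

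\begin{lemma}\label{l:conn}
Let $G$ be a simple M\"obius closure of at least ten connected lined tiles, in which no vertex lies on all lines. Suppose that, whenever $u$ and $v$ lie on three or more common lines within four consecutive tiles, every vertex between them on such a line is connected in $G-\{u,v\}$ to a line not containing both. Then $G$ is $3$-connected.
\end{lemma}
\begin{proof}
Delete two vertices $u,v$, and call a tile free if it contains neither. Suppose that both stretches between $u$ and $v$ contain free tiles. Then a line avoiding $u$ connects the free tiles of the two stretches, and every vertex reaches a free tile along a line.

Otherwise the free tiles form a connected subgraph $R$. A vertex $x$ reaches $R$ along a line unless each line through $x$ contains $u$ and $v$, with $x$ between them. In that case at least two lines contain $u$ and $v$. If there are three or more, the assumption applies. If there are exactly two, then by simplicity one of them meets a third line between $x$ and their next meeting. In both cases $x$ reaches $R$.
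\end{proof}

Let $v_1\in V(G_1)$ and $v_2\in V(G_2)$ have the same degree $d$. A \emph{zip product} is obtained from $G_1-v_1$ and $G_2-v_2$ by adding a perfect matching between the neighbours of $v_1$ and those of $v_2$. A \emph{bundle} of a vertex $v$ consists of edge-disjoint paths avoiding $v$, one from each neighbour of $v$, to a common sink. Two bundles are \emph{coherent} if they are edge-disjoint and have different sinks.

\begin{theorem}[\cite{B,BCL}]\label{t:zip}
Let $G$ be a zip product of simple $3$-connected graphs $G_1,G_2$. Then $G$ is simple and $3$-connected. If $d=3$, then $\crn(G)=\crn(G_1)+\crn(G_2)$, and $G$ is crossing-critical if $G_1$ and $G_2$ are. If each $v_i$ has two coherent bundles, then $\crn(G)\ge\crn(G_1)+\crn(G_2)$.
\end{theorem}

\section{Dense zones in tiles}\label{s:dense}

Like Hlin\v{e}n\'y's belts \cite{H}, the graphs of this section are unions of touching paths. The gain comes from letting the number of vertices double from one line to the next.

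Fix $h\ge2$, put $p=2h+5$ and $c=h+3$, and take lines $0,\dots,p+1$. A \emph{zone} is a sequence of meetings $v_2,\dots,v_{N+1}$ determined by numbers $a_i\in\{1,\dots,h\}$. The vertex $v_i$ lies on the lines $c-a_i,\dots,c$ if $i$ is even, and on the lines $c,\dots,c+a_i$ if $i$ is odd. We require the following for every $a\ge1$:
\begin{itemize}
\item[$(*)$] between any two indices of equal parity with values greater than $a$, there is an index of that parity with value $a$.
\end{itemize}
Inserting the zone into a tile adds $N$ vertices and $M=\sum(a_i+1)$ edges.

\begin{lemma}\label{l:zone}
A zone exists for all integers $N\ge1$ and $M$ with $2N\le M\le(3-2^{1-h})N-2h$.
\end{lemma}
\begin{proof}
Let $a_i$ be the largest $a\le h$ such that $2^a$ divides $2\lfloor i/2\rfloor$. Then $(*)$ holds. For each $a\le h$, at least $2\lfloor N/2^a\rfloor$ indices have $a_i\ge a$, so $M\ge(3-2^{1-h})N-2h$. Decreasing a largest value by one preserves $(*)$, and we may repeat this until all values are $1$.
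\end{proof}

Let $\sigma=(2)(3)\cdots(p-2)$. For a possibly empty zone $Z$, let $T(Z)$ be the lined tile
$$(0)(1)(0)\ \sigma\sigma\sigma\ Z\ \sigma\ (p)(p-1)(p).$$
Each of its walls consists of an end of line $0$, a hub of the lines $1,\dots,p$ called the \emph{pinch}, and an end of line $p+1$.

\begin{lemma}\label{l:dense}
The M\"obius closure $G$ of $T(Z)$ and $8p$ copies of $T(\emptyset)$ is simple, $3$-connected, and crossing-critical, and $\crn(G)=2p-1$.
\end{lemma}
\begin{proof}
Two meetings of the same corridor within $Z$ are separated as simplicity requires. This follows from $(*)$, or from the alternation of parities in the two corridors next to line $c$. Any other two consecutive meetings are separated by a touch in a neighbouring corridor or by a pinch. So $G$ is simple.

Only pinches and zone vertices lie on three lines. Between two pinches, the touches connect all lines to line $0$. Between a pinch and a zone vertex, a copy of $\sigma$ connects all lines of the zone to line $2$. Two zone vertices on three common lines have equal parity. Every vertex between them lies on line $c$, as does a vertex of the other parity, which also lies on a line that contains neither of them. Thus $G$ is $3$-connected by Lemma~\ref{l:conn}.

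The tiles are perfect, since the lines $0$, $c$, and $p+1$ are pairwise disjoint. Line $0$ is disjoint from the lines $2,\dots,p+1$, and line $p+1$ is disjoint from the lines $1,\dots,p-1$. These are $2p-1$ pairs, so $\crn(G)\ge2p-1$ by Theorem~\ref{t:tiles}.

It remains to find, for each edge $e$, a drawing with $2p-1$ crossings in which $e$ is crossed. Suppose that $e$ lies on one of the lines $2,\dots,p+1$. Take a curve $\gamma$ through $e$ that crosses every line of its tile once. Corridor $1$ of this tile has two faces, each with a touch $(0)$ on its boundary. Say that $\gamma$ passes through the right face; the other case is the mirror image.

Draw the tiles after the next pinch upside down, letting the lines $1,\dots,p$ reverse their order at the pinch. Line $0$ leaves its last touch into the right face of corridor $1$, follows $\gamma$ across the lines $2,\dots,p+1$, and continues below everything. Line $p+1$ crosses the lines $1,\dots,p-1$ immediately after the pinch, and passes to the top at its next touch with line $p$. This drawing has $2p-1$ crossings, one of them on $e$. For $e$ on line $0$ or $1$, exchange the roles of the top and the bottom.
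\end{proof}

Zip products of degree three need a cubic vertex, which we now supply.

\begin{proposition}\label{p:dense}
For every $h\ge2$ there are integers $V_h,E_h$ with the following property. For all $N,M$ as in Lemma~\ref{l:zone}, some simple $3$-connected crossing-critical graph with crossing number $4h+11$ has $V_h+N$ vertices, $E_h+M$ edges, and a vertex of degree three.
\end{proposition}
\begin{proof}
In the graph $G$ of Lemma~\ref{l:dense}, let $v$ be the touch $(4)$ in the second copy of $\sigma$ of some tile. Its two neighbours on line $4$ are joined by two edges of line $3$ through a vertex of line $2$. Its two neighbours on line $5$ are joined by two edges of line $6$ through a vertex of line $7$. Following the lines $2,4,5,7$ to the left and to the right gives two coherent bundles of $v$, with the pinches as sinks.

Let $G^+$ be a zip product of $G$ at $v$ with $K_{3,4}$ at a vertex $v'$ of degree four. The vertex $v'$ has two coherent bundles, and $K_{3,4}$ is crossing-critical with crossing number $2$. So $\crn(G^+)\ge2p+1=4h+11$.

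Automorphisms of $K_{3,4}$ that fix $v'$ and one chosen neighbour realize every cyclic order at $v'$. Hence any drawing of $G$, or of $G$ minus an edge, can be combined without new crossings with an optimal drawing of $K_{3,4}$, or of $K_{3,4}$ minus an edge. It follows that $\crn(G^+)=2p+1$ and that $G^+$ is crossing-critical.
\end{proof}

\section{Cantor gadgets}\label{s:gadget}

An edge of weight $g$ stands for $g$ parallel edges, so a crossing of edges with weights $g$ and $g'$ costs $gg'$. We define two plane weighted graphs $C$ and $F$. They are to be drawn in the same disc, with their \emph{anchors} on the boundary in the cyclic order
$$z,\ b,\ x_1,\ y_1,\ x_2,\ y_2,\ x_3,\ b'.$$
This is an anchored crossing problem in the sense of Cabello and Mohar \cite{CM}. The \emph{cost} of a drawing counts only the crossings between $F$ and $C$.

The idea is as follows. Two paths of $F$ descend through $C$ on the two sides of an interval of the Cantor construction, and they would save crossings by meeting. At each stage only one of them can move towards the other. Either one may do so, and therefore they narrowly fail to meet at exponentially many places.

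Fix $s\ge1$ and put
\begin{gather*}
m=3s,\quad \lambda=4m,\quad \rho=8m,\quad \mu=32m^2,\quad L=64m^2,\\
w=256m^3,\quad t=(2s+2)w+2\mu,\quad \eps=3^{-m}/10 .
\end{gather*}
Thus $\lambda L=\mu\rho=w$. The \emph{intervals of stage $j$} are the $2^j$ intervals of length $3^{-j}$ in the middle-third construction on $[0,1]$.

The graph $C$ has anchors $b,b',y_1,y_2$. It consists of paths $P_1,\dots,P_{2m+1}$ from $b$ to $b'$, pictured as horizontal lines from top to bottom, and of vertical edges called \emph{rungs}:
\begin{itemize}
\item $y_1$ and $y_2$ are joined to $P_1$ at the abscissas $0$ and $1$;
\item for $1\le j\le m$ and each interval $[u,v]$ of stage $j-1$, the path $P_{2j-1}$ is joined to $P_{2j}$ at $u-\eps$, at $(u+v)/2$, and at $v+\eps$;
\item for $1\le j\le m$, the path $P_{2j}$ is joined to $P_{2j+1}$ at both ends of each interval of stage $j$.
\end{itemize}
Rungs have weight $\rho$. The paths $P_1,\dots,P_{2m}$ have weight $L$ and $P_{2m+1}$ has weight $2mL$, so their total weight is $w$. The edges $[u-\eps,u]$ and $[v,v+\eps]$ of $P_{2j-1}$, with $[u,v]$ as above, are \emph{toll edges} and have one additional unit of weight.

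The graph $F$ has anchors $x_1,x_2,x_3$ at the top and $z$ at the bottom. It contains downward paths $S_0,\dots,S_s,S'_s,\dots,S'_0$, the \emph{strands}, in this order from left to right. The strand $S_0$ starts at $x_1$, the strand $S_0'$ starts at $x_3$, the others start at $x_2$, and all end at $z$. The only other part of $F$ is a path
$$e_1\,\ell_1\,e_2\,\ell_2\cdots\ell_{2s}\,e_{2s+1}$$
that zigzags downwards. The edge $e_{2i-1}$ goes from $S_{i-1}$ to $S_i$ and the edge $e_{2i}$ goes from $S'_{i-1}$ to $S'_i$, for $1\le i\le s$. The edge $e_{2s+1}$ goes from $S_s$ to a vertex $o$ of $S'_s$. The \emph{link} $\ell_i$ is a path from the end of $e_i$ to the start of $e_{i+1}$, and it meets each strand in between in one vertex.

Let $\alpha$ be the path from $x_1$ to $z$ that follows $S_0,e_1,S_1,e_3,\dots,S_s,e_{2s+1},S'_s$. Let $\beta$ be the path from $x_3$ to $z$ that follows $S'_0,e_2,S'_1,\dots,e_{2s},S'_s$. They coincide from $o$ on. The weight of an edge of $F$ is the sum of the following contributions: $w$ from each strand, $\mu$ from each of $\alpha$ and $\beta$, $\lambda$ from each link, and one \emph{extra unit} from the part of $\alpha$ before $o$.

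\begin{lemma}\label{l:gadget}
\begin{enumerate}
\item[(i)] Every drawing costs at least $(t+1)w$, and some drawing costs exactly this.
\item[(ii)] There are $2^s$ intervals $I$ of stage $m$, none of them the first or the last, such that deleting the two lowest rungs at the ends of $I$ allows a drawing of cost at most $(t+1)w-10$.
\end{enumerate}
In the drawings provided, each of $F$ and $C$ is drawn as the given plane graph.
\end{lemma}
\begin{proof}
(i) By the order of the anchors, every walk in $F$ from some $x_i$ to $z$ crosses every $P_j$ an odd number of times. The strands together with $\alpha$ and $\beta$ therefore contribute at least $tw$. Suppose that the cost is less than $tw+w$. Since $2\mu L$, $\mu\rho$, $\lambda L$, and the weight of a strand are all at least $w$, the following hold:
\begin{itemize}
\item each of $\alpha,\beta$ crosses each $P_j$ exactly once and crosses no rung;
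\item no link crosses any $P_j$, and no strand crosses a toll edge.
\end{itemize}

A rung between $P_j$ and $P_{j+1}$, with the parts of these paths to its left, forms a closed curve. The path $\alpha$ crosses this curve an even number of times. So $\alpha$ crosses $P_j$ and $P_{j+1}$ on the same side of the rung, and the same holds for $\beta$. The same parity argument, applied to the paths from $b$ along $P_1$ to $y_1$ and to $y_2$, shows that $\alpha$ crosses $P_1$ left of $0$ and $\beta$ crosses it right of $1$.

Next, $\alpha$ and $\beta$ cannot both cross the same $P_j$ in toll edges. If they did, the crossings would lie on edges $e_i$ and $e_{i'}$, say with $i<i'$. Follow the one of $\alpha,\beta$ that contains $e_i$ up to the end of $e_i$, continue along $\ell_i$, and follow the other path to $z$. This walk crosses $P_j$ exactly twice, which is impossible.

We claim that for each $j=0,\dots,m$ there is an interval of stage $j$ such that $\alpha$ crosses $P_{2j+1}$ to its left and $\beta$ crosses $P_{2j+1}$ to its right. This holds for $j=0$. Let $[u,v]$ be such an interval of stage $j-1$. By symmetry, assume that $\alpha$ avoids the toll edges of $P_{2j-1}$. Then $\alpha$ crosses $P_{2j-1}$, and hence $P_{2j}$, left of $u-\eps$. The path $\beta$ crosses both of them right of $(u+v)/2$. The rungs at the ends of the left third of $[u,v]$ now give the claim for this third.

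In particular, $\alpha$ and $\beta$ cross every $P_j$ at different points. So $\alpha$ crosses every $P_j$ before $o$, and the extra unit contributes $w$. This is a contradiction.

For equality, draw the strands vertically at $-1$, just right of $1/2$, and at $2$, and draw the zigzag below $P_{2m+1}$.

(ii) Take any of the $2^s$ words $\omega\in\{\alpha\alpha\beta,\alpha\beta\beta\}^s$. It has length $m$ and consists of $s$ runs of each letter. Put $I_0=[0,1]$. Let $I_j$ be the right third of $I_{j-1}$ if $\omega_j=\alpha$, and the left third otherwise. Put $I=I_m$, and let $c_j$ be the midpoint of $I_{j-1}$.

Draw the strands vertically, with $S_0$ at $-1$ and $S'_0$ at $2$. If the $i$th run of $\alpha$ ends at position $j$, put $S_i$ at $c_j-2\eps$. If the $i$th run of $\beta$ ends at position $j$, put $S_i'$ at $c_j+2\eps$. These abscissas are in the required order. They are at distance at least $3\eps$ from all intervals of stage $m$, so the strands cross no toll edges and no rungs.

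The edge $e_{2i-1}$ is drawn along the $i$th run of $\alpha$. For each position $j$ of the run, with $I_{j-1}=[u,v]$, it moves right to $u-\eps/2$, crosses $P_{2j-1}$, and moves right to $c_j-2\eps$. If the run ends at $j$, the edge ends there on $S_i$. Otherwise it crosses $P_{2j}$ and continues. It meets no rung and no other strand. The link $\ell_{2i-1}$ is horizontal and crosses two rungs. The next edge begins by crossing $P_{2j}$ beside the strand on which it starts. The runs of $\beta$ are treated symmetrically. Finally, $e_{2s+1}$ crosses $P_{2m}$ beside $S_s$ and moves right to $S_s'$. The only rungs in its way are the two deleted ones.

The extra unit does not cross $P_{2m+1}$, and one toll edge is crossed at each stage. So the cost is at most
$$tw+2mL+m(\mu+1)+4s\lambda\rho\le tw+204m^3\le(t+1)w-10.\qedhere$$
\end{proof}

\section{Sparse tiles}\label{s:sparse}

We place $F$ and $C$ on opposite sides of a heavy path, so that a twist forces them onto the same side. Hlin\v{e}n\'y and Der\v{n}\'ar \cite{HD} used this device to prove a hardness result. The other features of our tile serve to make the final graphs simple, $3$-connected, and critical.

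Take $n=t+4w+3$ lines. From top to bottom, they are:
\begin{itemize}
\item line $1$;
\item $t$ \emph{$F$-lines}, in three groups $X_3,X_2,X_1$ of sizes $w+\mu$, $2sw$, and $w+\mu$;
\item $3w$ \emph{$Q$-lines}, the lowest of which is called $K$;
\item a line $D$, then $w$ \emph{$C$-lines}, and finally line $n$.
\end{itemize}
The lines $1$ and $n$ are the \emph{guards}. For $i<j$, the \emph{stitch} from line $i$ to line $j$ is the sequence $(i)(i+1)\cdots(j-1)\cdots(i+1)(i)$. The stitch from line $j$ to line $i$ is its mirror image $(j-1)\cdots(i)\cdots(j-1)$. We use these stitches:
\begin{itemize}
\item $U$ goes from line $1$ to the lowest $F$-line;
\item $W$ goes from line $n$ to the highest $Q$-line, and $W^-$ is $W$ without its first touch;
\item $V_i$ goes from $D$ to the highest line of $X_i$, for $i=1,2,3$.
\end{itemize}
We use these hubs:
\begin{itemize}
\item $f$ lies on all $F$-lines;
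\item $b$ lies on all $Q$-lines, on $D$, and on all $C$-lines;
\item $x_i$ lies on all $Q$-lines and on the lines of $X_1,\dots,X_i$;
\item $z$ lies on all $F$-lines and on all $Q$-lines except $K$.
\end{itemize}
Let $A_0$ be the lined tile
$$U\ W\ x_1\ V_1\ x_2\ V_2\ x_3\ V_3\ z\ U\ W^-,$$
each of whose walls consists of an end of line $1$, a hub $f$, a hub $b$, and an end of line $n$.

The plane tile $A$ arises from $A_0$ by two insertions, with weights replaced by parallel edges. First, the $F$-lines are routed through a mirror image of $F$, placed just before $x_1$. Its anchors $x_i$ are the hubs $x_i$, and its $t$ edges at the anchor $z$ are continued to the left by the $F$-lines. Second, between $W$ and $W^-$, the $C$-lines are routed through the paths $P_j$ of $C$, continuing the edges at $b$ and $b'$. The anchors $y_1,y_2$ become meetings of the $Q$-lines and $D$, immediately before and after $x_2$.

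The edges not covered by lines are the rungs, the additional units of toll edges, the links, and the extra unit of $\alpha$. The vertices of $A$ that are not in $A_0$ are \emph{gadget vertices}. Put
$$\tau=2n-5+t+(t+1)w .$$

\begin{lemma}\label{l:twist}
The twisted join of any number of copies of $A$ has $\tcrn\ge\tau$. The twisted tile $A$ has a tile drawing with $\tau+3$ crossings. After the deletion of any pair of rungs from Lemma~\ref{l:gadget}(ii), it has one with at most $\tau-7$ crossings. These drawings preserve the cyclic order of edges at each gadget vertex, up to reflection.
\end{lemma}
\begin{proof}
Consider a tile drawing of the twisted join with fewer than $\tau$ crossings. There are $2n-5$ disjoint pairs of lines that involve a guard. So after deleting the guards, fewer than $t(w+1)+w$ crossings remain. Every $F$-line crosses $D$ and every $C$-line. Choose one crossing for each of these $t(w+1)$ pairs. Fewer than $w$ other crossings remain, so some $Q$-line $Q^*$, not one of the two lowest, is uncrossed. It splits the square into two sides.

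An \emph{upper block} consists of the parts of the $F$-lines from a hub $z$, or from the left wall, to their first hubs $x_i$, or to the right wall, together with the copy of $F$ they contain. A \emph{lower block} consists of the $C$-lines between two consecutive hubs $b$, the copy of $C$ there, the part of $D$ from $y_2$ to $b$, and the part of $K$ from $x_3$ to $b$. Each block is connected after removing the vertices of $Q^*$, so it lies on one side of $Q^*$.

Upper and lower blocks alternate along $Q^*$. Because of the twist, the first and the last upper block lie on opposite sides. Hence some lower block lies on the same side as the preceding or the following upper block.

Suppose it is the following one. The part of $K$ from $x_3$ to $b$ then crosses all $t$ of the $F$-lines leaving $z$, because their ends interleave. These are $t>w$ crossings that we did not choose, a contradiction.

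Suppose it is the preceding one. The anchors then appear in the order required in Section~\ref{s:gadget}, with the wall vertex $f$ in place of $z$ for the first block. Each edge of weight $g$ in $F$ or $C$ is represented by $g$ edge-disjoint paths. Choose one of them uniformly at random, independently for each edge. The expected cost of the resulting drawing of $F$ and $C$ is the number of crossings between the representing paths of $F$ and those of $C$. By Lemma~\ref{l:gadget}(i), this number is at least $(t+1)w$. Together with the $t$ crossings on $D$, it gives $t(w+1)+w$ crossings, again a contradiction.

For the drawings, reverse the left wall of $A$, so that from top to bottom it reads: line $n$, $b$, $f$, line $1$. Draw the $Q$-lines, $D$, and $C$ as in the plane tile. Line $n$ crosses the $Q$-lines, $D$, and the $C$-lines just after $b$. The first stitch $U$ is drawn upside down at the bottom. The $F$-lines then rise across line $n$, pass through $C$ as in Lemma~\ref{l:gadget}, cross $D$, and reach the hubs $x_i$ from below. They leave these hubs above the $Q$-lines. Line $1$ crosses all other lines just after $x_3$, and the rest of the tile is plane.

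The guards have $2n-3$ crossings, and $F$ crosses $D$ another $t+1$ times. Adding the costs from Lemma~\ref{l:gadget} gives the stated numbers.
\end{proof}

Join two copies of $A$, and put an inverted copy of the result below them. In each of the two walls, identify the ends of the two adjacent guards. Call the resulting tile $T$, and call its four copies of $A$ \emph{periods}. The tile $T$ equals its own inversion. It is perfect: seven pairwise disjoint lines join the seven pairs of corresponding wall vertices, and the stitches give the required connectivity.

Put $k_0=n^2-1+2\tau$, and let $H$ be the M\"obius closure of any number $N\ge4k_0$ of copies of $T$. The \emph{skeleton} $S$ is defined in the same way, with $A_0$ in place of $A$.

\begin{lemma}\label{l:skeleton}
The skeleton $S$ is simple and $3$-connected.
\end{lemma}
\begin{proof}
An inner touch of a stitch is separated on both sides from the other meetings of its corridor by the neighbouring touches of the stitch. The same holds for the first touch of $W^-$, where the last touch of $W$ does this on the left. Two end touches that are consecutive in a corridor are separated by a hub or by an inner touch. Two hubs that are consecutive in a corridor are separated by a touch of $U$. The identified wall vertices are separated by touches on the guards. So $S$ is simple.

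Every touch is connected to a guard by a path that avoids all hubs. For a touch of $V_i$, go to $D$, follow $D$ to $W^-$, and continue in $W^-$. Every hub is adjacent to such a touch, and no hub lies on a guard. Lemma~\ref{l:conn} now applies.
\end{proof}

We remove the large degrees of gadget vertices by the grid replacement of \cite{PSS}. Replace each gadget vertex of $H$ by $2k_0$ concentric cycles and disjoint radial paths that continue its edges in their cyclic order. Each radial path shares one edge with each cycle. The new vertices have degree at most three, and there are enough cycles to route the lines disjointly through them. Call the resulting graph $G$.

\begin{proposition}\label{p:sparse}
Let $G'$ be a minimal subgraph of $G$ with $\crn(G')\ge k_0$. After suppressing vertices of degree two, $G'$ is a simple $3$-connected crossing-critical graph with $\crn(G')\le k_0+7=O(s^8)$. It has at least $4N2^s$ vertices, and its average degree is at most $3+26n/2^s=3+O(s^4/2^s)$.
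\end{proposition}
\begin{proof}
\textbf{Crossing number.} In a twisted join of copies of $T$, the upper and the lower half each need $\tau$ crossings by Lemma~\ref{l:twist}. They also have $n^2-1$ disjoint pairs of lines between them. So $\crn(H)\ge k_0$ by Theorem~\ref{t:tiles}.

In a drawing of $G$ with fewer than $k_0$ crossings, each grid has an uncrossed cycle. Keep the radial paths up to that cycle, and contract a spanning path of the cycle. This gives a drawing of $H$ with fewer than $k_0$ crossings. Hence $\crn(G)\ge k_0$, the graph $G'$ exists, and it is crossing-critical by minimality.

A \emph{transversal} is a curve that crosses one period from top to bottom and avoids the vertices. It is \emph{tight} if it crosses exactly $n$ edges of $G$. To draw $G$, choose one copy of $T$ and twist each of its halves in one period, as in Lemma~\ref{l:twist}. Let the two halves pass over each other along transversals of the other two periods. With tight transversals, this drawing has $n^2+2\tau+6=k_0+7$ crossings. It also shows the following.
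\begin{itemize}
\item[(a)] No transversal crosses fewer than $n$ edges of $G'$. Otherwise $\crn(G')\le k_0+7-n$.
\item[(b)] Deleting a pair of rungs from Lemma~\ref{l:gadget}(ii) in any one period reduces the crossing number of $G$ to at most $k_0-3$.
\end{itemize}

\textbf{The skeleton survives.} By (a) and planar duality, $G'$ has $n$ edge-disjoint, non-crossing paths across each period. The $i$th of them uses the $i$th edge of each tight transversal. There is a tight transversal immediately to the right of each vertex of $S$: it avoids the inner part of $F$ and passes through $C$ vertically at $-1$, $1/2+2\eps$, or $2$. So the $i$th path visits the same vertices of $S$, in the same order, as the $i$th line. All other vertices have degree at most three. Thus the paths form a subdivision of $S$ in $G'$. This subdivision uses all edges at the vertices of $S$, except for at most one edge at each hub $x_1$.

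\textbf{Connectivity.} Suppose that $G'$ is not a subdivision of a simple $3$-connected graph. By Lemma~\ref{l:skeleton}, it then has a subgraph $X$ that meets the rest of $G'$ in at most two vertices $u,v$, is not a $u$--$v$ path, has no other vertex of $S$, and contains at most one segment of a subdivided edge of $S$.

The subgraph $X$ lies in a plane part of the band, so by minimality it has two attachments. They are also joined outside $X$ within that plane part, so $X+uv$ is planar. If $X$ had no two edge-disjoint $u$--$v$ paths, we could replace it by one of its $u$--$v$ paths without changing the crossing number, contrary to minimality. So each of $u,v$ has two edges in $X$, and each is therefore a cubic grid vertex or a hub $x_1$.

They cannot both be hubs $x_1$, since these lie in different periods. Let $v$ be cubic, and add its third edge to $X$. The new subgraph is not a path and has no two edge-disjoint paths between its attachments. We have just seen that this is impossible.

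\textbf{Degrees.} Let $I=[u,v]$ be one of the intervals from Lemma~\ref{l:gadget}(ii). Consider the strip of a copy of $C$ between the abscissas $u-2\eps$ and $v+2\eps$. Both sides of the strip extend to tight transversals.

Suppose that $G'$ has no cubic vertex in the strip. Then its part in the strip consists of $w$ disjoint paths from left to right. These can be replaced by the $C$-lines, which use no rungs. So $G'$ is homeomorphic to a subgraph of $G$ without the two lowest rungs at the ends of $I$, contrary to (b).

The strips are disjoint, so each period contains at least $2^s$ cubic vertices of $G'$. Each period accounts for seven stitches, six hubs, and at most one identified wall vertex. It therefore contributes at most $26n$ to $\sum_x(\deg x-3)$. Finally, $n=O(s^4)$ and $k_0=O(n^2)$.
\end{proof}

\section{The main construction}\label{s:main}

\begin{theorem}\label{t:main}
There is an absolute constant $c$ such that an $(r,k)$-family exists for every rational $r$ and every integer $k$ with
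$$4<r<6\ \text{ and }\ k\ge4\log\tfrac1{6-r}+23,\qquad\text{or}\qquad 3<r\le4\ \text{ and }\ k\ge c\log^8\tfrac2{r-3}.$$
\end{theorem}
\begin{proof}
By Theorem~\ref{t:zip}, a zip product with $K_{3,3}$ increases the crossing number by one. It preserves simplicity, $3$-connectivity, criticality, and the presence of cubic vertices.

Let $r>4$, and put $h=\lfloor\log\frac1{6-r}\rfloor+3$. Then $h\ge2$, $2<r/2<3-2^{1-h}$, and $k\ge4h+11$. Zip a graph from Proposition~\ref{p:dense} with $k-4h-11$ copies of $K_{3,3}$. The result has $V+N$ vertices and $E+M$ edges, where $V$ and $E$ do not depend on $N$ and $M$. There are infinitely many $N$ for which
\begin{equation}\label{e:M}
M=\tfrac r2(V+N)-E
\end{equation}
is an integer. For large $N$, this $M$ is in the range of Lemma~\ref{l:zone}, and the graph has average degree $r$.

Let $r\le4$, and choose $s=O(\log\frac2{r-3})$ with $26n/2^s<r-3$. For a suitable $c$, we have $k\ge k_0+30$. Take a graph $G'$ from Proposition~\ref{p:sparse}. Zip it with a graph from Proposition~\ref{p:dense} for $h=3$, and with as many copies of $K_{3,3}$ as are needed to reach crossing number $k$. Again the result has $V+N$ vertices and $E+M$ edges.

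As $G'$ grows, $\Delta=rV-2E$ tends to infinity. Choose $N=\Delta/(5-r)+O(1)$ so that $M$ in (\ref{e:M}) is an integer. Then $M=\frac52N+O(1)$, which is in the range of Lemma~\ref{l:zone} once $G'$ is large. This gives infinitely many graphs with average degree $r$.
\end{proof}

\section{Structure of crossing-critical graphs}\label{s:structure}

We now show that the crossing number must grow as the average degree approaches either end. The arguments refine the redrawing inside nests used in \cite{HST} and by Dvo\v{r}\'ak, Hlin\v{e}n\'y, and Mohar \cite{DHM}.

Throughout this section, $G$ is a simple $3$-connected crossing-critical graph with $n$ vertices, average degree $r$, and crossing number $k$. Fix an optimal drawing $\Gamma$, and let $G^\times$ be obtained by turning its crossings into vertices. The plane graph $G^\times$ is simple and $2$-connected (see \cite{DHM}), and it has $|E(G)|-n+k+2\ge n/2$ faces. Paths of faces and distances between faces are taken in its dual.

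We use the usual notions of \emph{bridges} of a subgraph and of \emph{overlapping} bridges of a cycle. Overlapping bridges drawn on the same side of an uncrossed cycle must cross. Conversely, pairwise non-overlapping bridges, each drawn on one side of the cycle, can be placed on the same side without crossing each other.

\begin{theorem}\label{t:six}
If an $(r,k)$-family exists, then $r\le6-2^{-k}/(104k)$.
\end{theorem}
\begin{proof}
Call a face \emph{good} if it is a triangle with no crossing on its boundary, and \emph{bad} otherwise. A vertex is bad if it lies on a bad face, and good otherwise. Let $\Lambda$ be the total length of the bad faces. Euler's formula gives $\sum_f(|f|-3)=(6-r)n/2+k-6$, and at most $4k$ triangles are bad. Therefore
$$\Lambda\le2(6-r)n+16k .$$
For a good face $x$, let $B_j$ be the set of faces at distance at most $j$ from $x$.

\textbf{Claim.} \emph{Either (1) $B_k$ contains a bad face, or (2) its faces contain three bad vertices, or (3) its faces contain both ends of a crossed edge.}

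Suppose not. Let $e$ be an edge of $x$, and let $\Gamma'$ be a drawing of $G-e$ with fewer than $k$ crossings. The \emph{level} of an edge is the least $j\le k$ such that the edge lies on a face of $B_j$, and is $\infty$ if there is none. The level of a crossing of $\Gamma'$ is the smaller level of its two edges. Some $j\in\{1,\dots,k\}$ is not the level of any crossing.

Let $J$ be the union of the boundaries of the triangles in $B_j$. It is $2$-connected and uncrossed in $\Gamma$. Each face of $J$ outside $B_j$, which we call a \emph{hole}, is bounded by a cycle of edges of level $j$. The bridges of $J$ lie in the holes, and their edges have larger levels. Hence, in $\Gamma'$, the boundary of a hole is crossed neither by itself nor by the bridges in that hole.

We show that no two bridges in a hole overlap. Edges at good vertices are uncrossed in $\Gamma$, so all chords of the hole are uncrossed because (3) fails. Two overlapping bridges cross in $\Gamma$. They are therefore not chords, and they lie in one of the chordless regions into which the chords split the hole. Let $Y$ be the cycle bounding that region.

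All faces at a good vertex are triangles. So along any arc of good vertices of $Y$, all edges entering the region belong to a single bridge. There are at most two such arcs, since (2) fails. By $3$-connectivity each of the two bridges has three attachments, and hence a good one. So they attach to the two opposite closed arcs between the two bad vertices of $Y$, and they do not overlap.

Now keep $J$ as in $\Gamma$, and draw each bridge in its hole as it is drawn in $\Gamma'$. This drawing of $G$ has fewer than $k$ crossings, and the claim follows.

We count the faces $x$ of each type. A good face has three neighbours, so at most $\Lambda2^k$ faces have type (1). For the remaining ones, all relevant dual paths consist of good faces.

A face of type (2) has a \emph{tripod}: the union of three paths of length at most $k$ from it to faces at three different bad vertices. Take a maximal family of tripods that share no face. The tripods and the bad vertices form a planar bipartite graph, so the family has at most $2\Lambda$ members. Each member has at most $4k$ faces. Every face of type (2) is joined to one of these faces by a path of good faces of length at most $k$. So there are at most $2\Lambda\cdot4k\cdot3\cdot2^k$ faces of type (2).

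A face of type (3) yields a path of length at most $2k+2$ between the ends of a crossed edge. Each such path arises from at most $6\cdot2^k$ faces. By a theorem of Hlin\v{e}n\'y and Salazar \cite{HS}, $G$ contains no subdivision of $K_{2,q}$, for some $q$ depending only on $k$. It follows by induction on $\ell$ that the number of paths of length at most $\ell$ between two vertices is bounded in terms of $k$ and $\ell$. Indeed, every such path of length at least two passes through an inner vertex of a maximal internally disjoint family of them. So the number of faces of type (3) is at most some constant $c_k$.

Altogether, $n/2\le26k2^k\Lambda+c_k$. Let $n$ tend to infinity.
\end{proof}

For the other end, call a face \emph{plain} if its boundary is an uncrossed cycle of $G$ that has only cubic vertices and exactly one bridge.

\begin{lemma}\label{l:plain}
At most $4(r-3)n+4k^2+18k$ faces are not plain.
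\end{lemma}
\begin{proof}
At most $4(r-3)n+4k$ faces contain a crossing or a vertex of degree greater than three. Consider any other face whose boundary has several bridges. By $3$-connectivity two of them overlap. So some two edges $g,g'$ that cross lie in different bridges.

Fix this crossing. At most $12$ of the faces in question contain an end of $g$ or $g'$. Let $q$ be the number of the others. The boundary of each of them separates a fixed end of $g$ from a fixed end of $g'$. It therefore meets the interiors of three internally disjoint paths between these ends. Adding a vertex inside each of the $q$ faces gives a $K_{3,q}$ minor in a graph drawn with $k$ crossings. That graph has genus at most $k$, so $q\le4k+2$ by Euler's formula. Summing over the $k$ crossings proves the lemma.
\end{proof}

Let $x$ be a plain face, let $e$ be an edge of $x$, and let $\Gamma'$ be a drawing of $G-e$ with fewer than $k$ crossings. A plain face is \emph{intact} if it is neither $x$ nor adjacent to $x$, and its boundary is uncrossed in $\Gamma'$. At most $4k-4$ plain faces have a crossed boundary in $\Gamma'$.

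The boundary of an intact face is disjoint from the cycle bounding $x$. So it still has a single bridge in $G-e$, and it bounds a face of $\Gamma'$. This gives the following observation.
\begin{itemize}
\item[$(\dagger)$] Let $\gamma$ be a dual path of length at least two whose inner faces are intact, or a dual cycle with at most one face that is not intact. Then some arc crosses $\Gamma'$ in exactly the edges that $\gamma$ crosses, in the same order, and the ends of these edges on one side of $\gamma$ lie on one side of the arc.
\end{itemize}

\begin{lemma}\label{l:path}
Every plain face $x$ lies on a dual path of length at most $4k$ whose ends are two different faces that are not plain and whose inner faces are plain.
\end{lemma}
\begin{proof}
Choose $e$ and $\Gamma'$ as above, and consider the subgraph of the dual induced by the faces that are not intact. Suppose it contains two paths from $x$ to faces that are not plain, sharing only $x$. Choose them as short as possible. Their union has at most $4k-1$ inner faces: $x$, two neighbours of $x$, and faces with crossed boundaries. This is the required path.

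Otherwise, by Menger's theorem, after deleting at most one face $x'\ne x$ from this subgraph, the component $R$ of $x$ contains only plain faces. Let $X$ be the set of vertices on the faces of $R$, and let $Y$ be a component of $G^\times-X$. Since $X$ induces a connected graph, the edges between $X$ and $Y$ form a dual cycle $\gamma_Y$.

Each face of $\gamma_Y$ lies outside $R$ and shares a cubic vertex with a face of $R$. So it is adjacent to $R$, and it is therefore intact or equal to $x'$. In particular, the edges between $X$ and $Y$ are uncrossed edges of $G$. Cut the sphere along the arc given by $(\dagger)$. We obtain a drawing, taken from $\Gamma'$, of the part of $G$ in $Y$ inside a disc, with its outgoing edges in the correct cyclic order.

Paste this disc inside $\gamma_Y$ for every $Y$, and keep the crossing-free part on $X$ from $\Gamma$. The result is a drawing of $G$ with fewer than $k$ crossings, a contradiction.
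\end{proof}

\begin{lemma}\label{l:parallel}
Let $\gamma_1,\dots,\gamma_q$ be internally disjoint dual paths between two faces $a$ and $b$, with lengths between $2$ and $4k$. Suppose that they lie in this order in a closed disc bounded by $\gamma_1\cup\gamma_q$, in which all faces other than $a$ and $b$ are plain. Then $q\le34k^2$.
\end{lemma}
\begin{proof}
All vertices in the disc are cubic vertices of $G$. For $i<j$, let $\lambda(i,j)\in\{1,\dots,4k\}$ be the length of a shortest dual $a$--$b$ path in the closed region between $\gamma_i$ and $\gamma_j$. By planar duality, this is the largest number of edge-disjoint paths of $G$ across that region from $\gamma_i$ to $\gamma_j$. It cannot increase when the region is enlarged.

Suppose that $q\ge32k^2+3$, and put $c=16k^2+2$. By the pigeonhole principle, there is $d\ge1$ with
$$\lambda(c-d,c+d)=\lambda(c-d-4k,c+d+4k)=:\lambda .$$
Take $\lambda$ edge-disjoint paths across the larger region. They are disjoint inside it, since its vertices are cubic. So an inner face $x$ of $\gamma_c$ has an edge $e$ on none of them. Let $\Gamma'$ be a drawing of $G-e$ with fewer than $k$ crossings.

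There are indices $i\in[c-d-4k,c-d)$ and $j\in(c+d,c+d+4k]$ such that all inner faces of $\gamma_i$ and $\gamma_j$ are intact. Since $\lambda(i,j)=\lambda$, some dual $a$--$b$ path $\gamma$ between them has length $\lambda$. Our paths contain subpaths $Q_1,\dots,Q_\lambda$ from $\gamma_i$ to $\gamma_j$. Each of these crosses $\gamma$ once, and they meet $\gamma_i$, $\gamma$, and $\gamma_j$ in the same order.

Take the two arcs that $(\dagger)$ provides for $\gamma_i$ and $\gamma_j$. Erase from $\Gamma'$ the part of $G$ between $\gamma_i$ and $\gamma_j$, keeping only the curves of $Q_1,\dots,Q_\lambda$. Draw the plane part of $\Gamma$ between $\gamma_i$ and $\gamma$ in a thin rectangle along the first arc. Draw the part between $\gamma$ and $\gamma_j$ in a thin rectangle along the second arc. Route the $\lambda$ edges crossed by $\gamma$ along the curves $Q_1,\dots,Q_\lambda$. This is a drawing of $G$ with no crossings other than those of $\Gamma'$, a contradiction.
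\end{proof}

\begin{theorem}\label{t:three}
If an $(r,k)$-family exists, then $r\ge3+(9k)^{-12k}$.
\end{theorem}
\begin{proof}
Let $\mathcal A_0$ be the set of faces that are not plain. Given $\mathcal A_i$, an \emph{$\mathcal A_i$-path} is a dual path of length between $2$ and $4k$ that has two different ends in $\mathcal A_i$ and no inner face in $\mathcal A_i$. Take a maximal family of internally disjoint $\mathcal A_i$-paths, and add their inner faces to $\mathcal A_i$ to obtain $\mathcal A_{i+1}$.

The family forms a plane multigraph on $\mathcal A_i$. Put two paths in the same class if they bound a disc with no member of $\mathcal A_i$ inside. There are at most $3|\mathcal A_i|$ classes by Euler's formula, and each has at most $34k^2$ paths by Lemma~\ref{l:parallel}. Hence $|\mathcal A_{i+1}|\le409k^3|\mathcal A_i|$.

By Lemma~\ref{l:path}, every plain face $x$ is an inner face of an $\mathcal A_0$-path. By maximality, every $\mathcal A_i$-path has an inner face in $\mathcal A_{i+1}$. So in each step, $x$ either joins the set or comes to lie on a shorter path. Therefore $\mathcal A_{4k}$ contains all faces, and Lemma~\ref{l:plain} gives
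\begin{equation}\label{e:three}
n/2\le(409k^3)^{4k}\bigl(4(r-3)n+4k^2+18k\bigr).
\end{equation}
Letting $n$ tend to infinity, we obtain $r-3\ge\frac18(409k^3)^{-4k}\ge(9k)^{-12k}$.
\end{proof}

Theorems~\ref{t:main}, \ref{t:six}, and \ref{t:three} give the bounds on $\kappa(r)$ stated in the introduction. Inequality (\ref{e:three}) also shows that a cubic $3$-connected crossing-critical graph with crossing number $k$ has at most $k^{O(k)}$ vertices.

Two gaps remain. The first is the constant factor near six, and the second is the exponent near three.

\begin{question}
Does $\kappa(r)/\log\frac1{6-r}$ converge as $r\to6$? If it does, what is its limit in $[1,4]$?
\end{question}

\begin{question}
What is the infimum of the exponents $\theta$ for which $\kappa(r)=O(\log^\theta\frac1{r-3})$ as $r\to3$? Our results place it in $[1,8]$.
\end{question}

\begin{thebibliography}{99}
\bibitem{B} D.~Bokal, Infinite families of crossing-critical graphs with prescribed average degree and crossing number, J.~Graph Theory 65 (2010), 139--162; arXiv:0909.2561.
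\bibitem{BBDH} D.~Bokal, M.~Bra\v{c}i\v{c}, M.~Der\v{n}\'ar, P.~Hlin\v{e}n\'y, On degree properties of crossing-critical families of graphs, Electron.\ J.\ Combin.\ 26 (2019), \#P1.53.
\bibitem{BCL} D.~Bokal, M.~Chimani, J.~Lea\~nos, Crossing number additivity over edge cuts, European J.\ Combin.\ 34 (2013), 1010--1018; arXiv:1111.6024.
\bibitem{CM} S.~Cabello, B.~Mohar, Adding one edge to planar graphs makes crossing number and 1-planarity hard, SIAM J.\ Comput.\ 42 (2013), 1803--1829.
\bibitem{DHM} Z.~Dvo\v{r}\'ak, P.~Hlin\v{e}n\'y, B.~Mohar, Structure and generation of crossing-critical graphs, arXiv:1803.01931.
\bibitem{HST} C.~Hern\'andez-V\'elez, G.~Salazar, R.~Thomas, Nested cycles in large triangulations and crossing-critical graphs, J.~Combin.\ Theory Ser.~B 102 (2012), 86--92.
\bibitem{H} P.~Hlin\v{e}n\'y, New infinite families of almost-planar crossing-critical graphs, Electron.\ J.\ Combin.\ 15 (2008), \#R102.
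\bibitem{HD} P.~Hlin\v{e}n\'y, M.~Der\v{n}\'ar, Crossing number is hard for kernelization, arXiv:1512.02379.
\bibitem{HS} P.~Hlin\v{e}n\'y, G.~Salazar, Stars and bonds in crossing-critical graphs, J.~Graph Theory 65 (2010), 198--215.
\bibitem{PSS} M.~J.~Pelsmajer, M.~Schaefer, D.~\v{S}tefankovi\v{c}, Crossing numbers of graphs with rotation systems, Algorithmica 60 (2011), 679--702.
\bibitem{PR} B.~Pinontoan, R.~B.~Richter, Crossing numbers of sequences of graphs II: planar tiles, J.~Graph Theory 42 (2003), 332--341.
\bibitem{S} G.~Salazar, Infinite families of crossing-critical graphs with given average degree, Discrete Math.\ 271 (2003), 343--350.
\end{thebibliography}
\end{document}
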